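# Fundamental Gaps for the Finsler Laplacian on Convex Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We decide for which norms the fundamental gap inequality holds. Let $X=(\mathbb R^N,F)$ be a normed space with $N\ge2$. Let $\mathcal G(X)$ be the infimum of $\operatorname{diam}_F(\Omega)^2(\lambda_2-\lambda_1)$ over bounded convex domains $\Omega$, where $\lambda_1,\lambda_2$ are the first two Dirichlet eigenvalues of the Finsler Laplacian. We prove that
$$
\mathcal G(X)\le3\pi^2,\qquad\text{with equality if and only if $X$ is Euclidean.}
$$
Thus the Andrews–Clutterbuck inequality fails for every non-Euclidean norm. We also determine its replacement up to an absolute factor:
$$
\frac{\pi^2}{S(X)^2}\le\mathcal G(X)\le\frac{15\pi^2}{S(X)^2},
$$
where $S(X)$ is the $2$-uniform smoothness constant. The lower bound allows convex potentials, and no regularity of the norm is assumed. Finally, we find all pairs $(p,r)$ for which the anisotropic $p$-Laplacian of $\ell_r^N$ has a positive diameter-normalized gap.

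## 1. Introduction and Main Results

Let $\Omega\subset\mathbb R^N$ be a bounded convex domain of diameter $D$, and let $V$ be a convex potential. The fundamental gap conjecture, which goes back to van den Berg [4], states that the first two Dirichlet eigenvalues of $-\Delta+V$ satisfy
$$
\lambda_2-\lambda_1\ge\frac{3\pi^2}{D^2}.\tag{1.1}
$$
Singer, Wong, Yau and Yau [15] obtained the constant $\pi^2/4$, and Yu and Zhong [19] improved it to $\pi^2$. Lavine [10] proved (1.1) on intervals, and Andrews and Clutterbuck [1] proved it in all dimensions.

The Neumann counterpart of (1.1) is the Payne–Weinberger bound $\pi^2/D^2$ [14]. That bound does not depend on the Euclidean structure. Wang and Xia [17] showed that it holds for the Finsler Laplacian with the same constant, once the diameter is measured in the given norm. Della Pietra, Gavitone and Piscitelli [6] extended this to log-concave weights and all exponents. To our knowledge, the corresponding question for the Dirichlet gap has remained open. We answer it here.

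Let $X=(\mathbb R^N,F)$ be a normed space, $N\ge2$, and let $H$ be the dual norm. For $1<p<\infty$, set
$$
\lambda_{k,p}(\Omega,V):=\inf_{A}\ \sup_{u\in A}\int_\Omega\bigl(H(\nabla u)^p+V|u|^p\bigr)\,dx .
$$
Here $A$ ranges over the compact symmetric subsets of $\{u\in W_0^{1,p}(\Omega):\|u\|_{L^p}=1\}$ of Krasnosel'skiĭ genus at least $k$. For smooth strongly convex norms and $V=0$, the numbers $\lambda_{1,p}$ and $\lambda_{2,p}$ are the two lowest eigenvalues of $-\operatorname{div}\bigl(H(\nabla u)^{p-1}\nabla H(\nabla u)\bigr)$; see [3, 7]. We put
$$
\Gamma_p(\Omega,V):=\lambda_{2,p}(\Omega,V)-\lambda_{1,p}(\Omega,V),\qquad
\mathcal G_p(X):=\inf_\Omega\ \operatorname{diam}_F(\Omega)^p\,\Gamma_p(\Omega,0),
$$
where $\Omega$ runs over bounded convex domains. We omit $V$ when it vanishes, and $p$ when it equals $2$.

### 1.1. The optimal gap constant of a normed space

Our first result shows that (1.1) characterizes Euclidean geometry.

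**Theorem 1.1.** *For every normed space $X$ of dimension $N\ge2$,*
$$
\mathcal G(X)\le3\pi^2 .
$$
*Equality holds if and only if $F$ is induced by an inner product.*

A rigidity statement of a similar kind is due to Ohta and Sturm [13], who showed that the Wasserstein contraction property of the heat flow fails for non-Euclidean norms.

To describe what remains of (1.1), let $S(X)\in[1,\infty]$ be the least constant $S$ such that
$$
\frac{F(x+y)^2+F(x-y)^2}{2}\le F(x)^2+S^2F(y)^2\qquad\text{for all }x,y .
$$
The space is *$2$-uniformly smooth* if $S(X)<\infty$. By [2, Lemma 5], this inequality is equivalent to
$$
\frac{H(\xi+\zeta)^2+H(\xi-\zeta)^2}{2}\ge H(\xi)^2+S^{-2}H(\zeta)^2\qquad\text{for all }\xi,\zeta .\tag{1.2}
$$

**Theorem 1.2.** *With the convention $1/\infty=0$,*
$$
\frac{\pi^2}{S(X)^2}\le\mathcal G(X)\le\frac{15\pi^2}{S(X)^2}.
$$
*In particular, $\mathcal G(X)>0$ if and only if $X$ is $2$-uniformly smooth. Moreover, for every bounded convex domain $\Omega$ and every convex $V\in C(\overline\Omega)$,*
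$$
\Gamma(\Omega,V)\ge\frac{\pi^2}{S(X)^2\operatorname{diam}_F(\Omega)^2}.\tag{1.3}
$$

Neither constant depends on the dimension. We do not determine the exact value of $\mathcal G(X)$ when $1<S(X)<\infty$.

### 1.2. Collapsing boxes and the curvature of the norm

The upper bounds come from domains on which the gradient of the ground state is almost parallel to a single covector.

Call $\theta$ *regular* if $H(\theta)=1$ and $H$ has a second-order Taylor expansion at $\theta$. By Alexandrov's theorem [8] and homogeneity, almost every point of the dual unit sphere is regular. For regular $\theta$, put
$$
x_\theta:=\nabla H(\theta),\qquad Y_\theta:=\ker\theta ,
$$
so that $F(x_\theta)=\theta\cdot x_\theta=1$. Every covector can be written uniquely as $\sigma\theta+\eta$ with $\eta\cdot x_\theta=0$. The letter $\eta$ will always denote such a component. There is a nonnegative quadratic form $G_\theta$ with
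$$
H(\theta+\eta)^2=1+G_\theta(\eta)+o(|\eta|^2).\tag{1.4}
$$
Choose a basis $e_1,\dots,e_{N-1}$ of $Y_\theta$ in which
$$
G_\theta(\eta)=\sum_i g_i(\eta\cdot e_i)^2,\qquad g_i\ge0 .
$$
For fixed $l_i>0$, consider the boxes
$$
\Omega_\varepsilon:=\Bigl\{s\,x_\theta+\sum_iy_ie_i:\ |s|<\frac\varepsilon2,\ |y_i|<\frac{l_i}2\Bigr\}.\tag{1.5}
$$

**Theorem 1.3.** *As $\varepsilon\downarrow0$,*
$$
\lambda_1(\Omega_\varepsilon)=\frac{\pi^2}{\varepsilon^2}+\pi^2\sum_i\frac{g_i}{l_i^2}+o(1),
\qquad
\limsup_{\varepsilon\downarrow0}\Gamma(\Omega_\varepsilon)\le\frac{3\pi^2g_1}{l_1^2}.
$$

The gap of a thin box is therefore controlled by the curvature of the norm, whereas its diameter is measured by the norm itself. We compare the two through
$$
G_\theta^*(e):=\sup_\eta\bigl(2\eta\cdot e-G_\theta(\eta)\bigr),\qquad
\kappa(X):=\sup\bigl\{G_\theta^*(e):\ \theta\text{ regular},\ e\in Y_\theta,\ F(e)=1\bigr\}.
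$$
If $F$ is smooth and strongly convex near $x_\theta$, then $G^*_\theta(e)=\frac12D^2F^2(x_\theta)[e,e]$. If some $G_\theta$ is degenerate, then $\kappa(X)=\infty$.

**Theorem 1.4.** *We have*
$$
\mathcal G(X)\le\frac{3\pi^2}{\kappa(X)},\qquad S(X)^2\le1+4\kappa(X),\qquad\kappa(X)\ge1 .
$$
*Moreover, $\kappa(X)=1$ if and only if $X$ is Euclidean.*

The last two assertions are an infinitesimal relative of Nordlander's theorem [12] that Hilbert spaces have the largest modulus of convexity. Here only directions tangent to the unit sphere are tested.

### 1.3. The anisotropic $p$-Laplacian

For the Euclidean norm, Chen and Hauer [5] proved that $\mathcal G_p$ vanishes for $p<2$ and is positive for $p\ge2$. For other norms the threshold moves.

Put $\pi_p:=2\pi(p-1)^{1/p}/(p\sin(\pi/p))$, so that $\pi_p^p$ is the first Dirichlet eigenvalue of the unit interval. Let $c_p(X)\ge0$ be the largest constant $c$ such that
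$$
H(\xi+\zeta)^p\ge H(\xi)^p+v\cdot\zeta+c\,H(\zeta)^p
\qquad\text{for all }\xi,\zeta\text{ and all }v\in\partial(H^p)(\xi).\tag{1.6}
$$

**Theorem 1.5.** *Let $1<p<\infty$.*

(i) *$\mathcal G_p(X)\ge c_p(X)\,\pi_p^p$.*

(ii) *Suppose that $H(\theta)=F(x_\theta)=\theta\cdot x_\theta=1$ for some $\theta,x_\theta$, and that $H(\theta+\eta)=1+o(|\eta|^p)$ for $\eta\cdot x_\theta=0$. Then $\mathcal G_p(X)=0$. This applies to every norm when $p<2$, and to every polyhedral norm for all $p$.*

**Corollary 1.6.** *Let $N\ge2$ and $1\le r\le\infty$. Then $\mathcal G_p(\ell_r^N)>0$ if and only if*
$$
1<r<\infty\qquad\text{and}\qquad p\ge\max\Bigl\{2,\frac r{r-1}\Bigr\}.
$$
*For $2\le r<\infty$,*
$$
\frac{\pi^2}{r-1}\le\mathcal G(\ell_r^N)\le\frac{3\pi^2}{r-1}.
$$

The proof of Theorem 1.5(i) follows the scheme used for the Euclidean $p$-Laplacian in [5], which builds on an estimate of Yessirkegenov and Zhangirbayev discussed there. It combines a ground-state identity with remainder, log-concavity, and a weighted Poincaré inequality. The product test functions of Lemma 2.1 are also used in [5], for $p<2$.

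The paper is organized as follows. Section 2 treats collapsing boxes. Section 3 studies $\kappa(X)$ and its equality case. Section 4 proves the lower bounds, and Section 5 completes the proofs of the main results.

## 2. Collapsing Boxes

In this section we use the linear coordinates $(s,y)$ of (1.5), and write $\omega:=\prod_i(-l_i/2,l_i/2)$. The gradient of $u$ is then $\sigma\theta+\eta$ with $\sigma=\partial_su$ and $\eta=\nabla_yu$. Since $F(x_\theta)=1$,
$$
H(\sigma\theta+\eta)\ge|\sigma| .\tag{2.1}
$$

Let $\Omega_\varepsilon'$ be the box with $l_1$ replaced by $l_1/2$. Then $\Omega_\varepsilon$ contains two disjoint translates of $\Omega_\varepsilon'$. The normalized linear combinations of their first eigenfunctions form a set of genus two. Hence
$$
\lambda_{2,p}(\Omega_\varepsilon)\le\lambda_{1,p}(\Omega'_\varepsilon).\tag{2.2}
$$
It therefore suffices to study first eigenvalues.

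### 2.1. The upper estimate

We state the upper estimate for all $p$, since it also gives Theorem 1.5(ii).

**Lemma 2.1.** *Suppose that $H(\theta+\eta)^p=1+G(\eta)+o(|\eta|^p)$, where $G$ is continuous, even and $p$-homogeneous. Let $f(y):=\prod_i\cos(\pi y_i/l_i)$. Then*
$$
0\le\lambda_{1,p}(\Omega_\varepsilon)-\Bigl(\frac{\pi_p}\varepsilon\Bigr)^p\le\frac{\int_\omega G(\nabla f)\,dy}{\int_\omega f^p\,dy}+o(1).
$$

*Proof.* The first inequality follows from (2.1) and the one-dimensional Dirichlet inequality in $s$.

For the second, set $R(\sigma,\eta):=H(\sigma\theta+\eta)^p-|\sigma|^p$. We have $0\le R\le C|\eta|^p$. Indeed, this follows from the expansion when $|\eta|/|\sigma|$ is small, and from homogeneity otherwise. For fixed $\eta$, the expansion also gives $R(\sigma,\eta)\to G(\eta)$ as $|\sigma|\to\infty$.

Let $\psi$ be the first eigenfunction of $(-\frac12,\frac12)$, with $\int\psi^p=1$. The Rayleigh quotient of $\psi(s/\varepsilon)f(y)$ equals
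$$
\Bigl(\frac{\pi_p}\varepsilon\Bigr)^p+\frac1{\int_\omega f^p}\int_{-1/2}^{1/2}\int_\omega R\bigl(\varepsilon^{-1}\psi'(t)f(y),\,\psi(t)\nabla f(y)\bigr)\,dy\,dt .
$$
Since $\psi'f\ne0$ almost everywhere, dominated convergence completes the proof. ∎

**Proof of Theorem 1.5(ii).** Take any basis of $\ker\theta$, and apply Lemma 2.1 with $G=0$ to $\Omega_\varepsilon$ and $\Omega_\varepsilon'$. By (2.2), $\Gamma_p(\Omega_\varepsilon)\to0$, while the diameters stay bounded.

If $p<2$, every regular $\theta$ satisfies the hypothesis. If $H$ is polyhedral, take $\theta$ in the relative interior of a facet of its unit ball. ∎

### 2.2. The lower estimate

Now let $p=2$ and let $\theta$ be regular. We first transfer (1.4) to the norm $F$.

**Lemma 2.2.** *If all $g_i$ are positive, then*
$$
F(x_\theta+z)^2=1+G_\theta^*(z)+o(|z|^2),\qquad z\in Y_\theta .
$$

*Proof.* For $\zeta=\sigma\theta+\eta$, put $B(\zeta):=H(\theta+\zeta)^2-1-2\sigma$. By (1.4) and homogeneity,
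$$
B(\zeta)=\sigma^2+G_\theta(\eta)+o(|\zeta|^2).\tag{2.3}
$$
Since $B$ is convex and this quadratic form is positive definite, $B(\zeta)\ge c\min\{|\zeta|^2,|\zeta|\}$. The formula $F(x)^2=\sup_\xi\bigl(2\xi\cdot x-H(\xi)^2\bigr)$ gives
$$
F(x_\theta+z)^2-1=\sup_\zeta\bigl(2\eta\cdot z-B(\zeta)\bigr).
$$
For small $z$, the supremum may be restricted to $|\zeta|\le C|z|$. The claim follows from (2.3). ∎

We now bound the first eigenvalue from below with an explicit vector field.

**Proof of Theorem 1.3.** By Lemma 2.1 and (2.2), it suffices to prove, for arbitrary side lengths, that
$$
\liminf_{\varepsilon\downarrow0}\Bigl(\lambda_1(\Omega_\varepsilon)-\frac{\pi^2}{\varepsilon^2}\Bigr)\ge\pi^2\sum_i\frac{g_i}{l_i^2}.\tag{2.4}
$$

**Step 1: removal of the degenerate directions.** Write $y=(y',y'')$, where $y''$ collects the coordinates with $g_i=0$. For $u\in C_c^\infty(\Omega_\varepsilon)$, set $w:=(\int u^2\,dy'')^{1/2}$. This is a compactly supported Lipschitz function of $(s,y')$. Where $w>0$,
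$$
w\nabla w=\int u\nabla u\,dy'' ,
$$
and the $y''$-components of both sides vanish. The triangle and Cauchy–Schwarz inequalities give $H(\nabla w)^2\le\int H(\nabla u)^2\,dy''$.

Thus $\lambda_1(\Omega_\varepsilon)$ is at least the first eigenvalue of the box in the variables $(s,y')$, for the restricted norm. That norm satisfies (1.4) with the remaining $g_i$. If no $g_i$ remains, (2.4) follows from (2.1). We may therefore assume that all $g_i$ are positive.

**Step 2: the vector field.** Fix $\tau\in(0,1)$ and set
$$
b_i:=\frac{(1-\tau)\pi}{l_i},\qquad z(y):=\sum_ig_ib_i\tan(b_iy_i)\,e_i,\qquad a(s):=\frac\pi\varepsilon\tan\frac{\pi s}\varepsilon .
$$
The field $z$ is bounded on $\omega$, and
$$
\operatorname{div}z-G_\theta^*(z)=m:=\sum_ig_ib_i^2,\qquad a'-a^2=\frac{\pi^2}{\varepsilon^2}.
$$
By Lemma 2.2 and homogeneity, there is $M$, independent of $\varepsilon$, such that
$$
F(a\,x_\theta+z(y))^2\le a^2+G_\theta^*(z(y))+\tau\qquad\text{whenever }|a|\ge M .
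$$
Let $\chi(s)$ be the indicator of $\{|a(s)|\ge M\}$, and put $Z:=a(s)x_\theta+\chi(s)z(y)$. The discontinuous part of $Z$ is tangent to the hyperplanes $\{s=\text{const}\}$, so $\operatorname{div}Z=a'+\chi\operatorname{div}z$ in distributions.

For $u\in C_c^\infty(\Omega_\varepsilon)$ we have
$$
H(\nabla u)^2\ge-2u\,\nabla u\cdot Z-u^2F(Z)^2 .
$$
Integrating by parts gives
$$
\int H(\nabla u)^2\ge\Bigl(\frac{\pi^2}{\varepsilon^2}+m-\tau\Bigr)\int u^2-m\int_{\{\chi=0\}}u^2 .
$$

**Step 3: the central layer.** The interval $\{\chi=0\}$ has length at most $2M\varepsilon^2/\pi^2$. Moreover, $\max_su(s,y)^2\le\varepsilon\int(\partial_su)^2\,ds$. By (2.1),
$$
\int_{\{\chi=0\}}u^2\le M\varepsilon^3\int H(\nabla u)^2 .
$$
Consequently,
$$
(1+mM\varepsilon^3)\,\lambda_1(\Omega_\varepsilon)\ge\frac{\pi^2}{\varepsilon^2}+m-\tau .
$$
Letting $\varepsilon\downarrow0$ and then $\tau\downarrow0$ proves (2.4). ∎

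## 3. The Curvature Constant

By the Hahn–Banach theorem, the norm of $\eta$ as a functional on $(Y_\theta,F)$ is
$$
d_\theta(\eta):=\min_{t\in\mathbb R}H(\eta-t\theta).
$$
For $0<\kappa<\infty$, Legendre duality shows that $G^*_\theta\le\kappa F^2$ on $Y_\theta$ is equivalent to
$$
G_\theta(\eta)\ge\kappa^{-1}d_\theta(\eta)^2\qquad\text{for all }\eta .\tag{3.1}
$$
This second form passes to the restriction of $H$ to any subspace containing $\theta$.

### 3.1. Comparison with uniform smoothness

We first show that the tangential bound (3.1) controls all directions.

**Lemma 3.1.** *If (3.1) holds for almost every $\theta$, then $S(X)^2\le1+4\kappa$.*

*Proof.* Let $\zeta=\sigma\theta+\eta$, and let $t$ attain the minimum $d:=d_\theta(\eta)$. Then $|t|=|(\eta-t\theta)\cdot x_\theta|\le d$, so $H(\zeta)\le|\sigma|+2d$. By the Cauchy–Schwarz inequality and (3.1),
$$
H(\zeta)^2\le(1+4\kappa)\bigl(\sigma^2+\kappa^{-1}d^2\bigr)\le(1+4\kappa)\bigl(\sigma^2+G_\theta(\eta)\bigr).
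$$
By (2.3), the last bracket is half the second derivative of $H^2$ in the direction $\zeta$, at any positive multiple of $\theta$.

Fix $\zeta$. For almost every $\xi$, the convex function $t\mapsto H(\xi+t\zeta)^2$ therefore has second derivative at least $2H(\zeta)^2/(1+4\kappa)$ almost everywhere. The singular part of its distributional second derivative is nonnegative. This gives (1.2) with $S^2=1+4\kappa$ for almost every $\xi$, and then for all $\xi$ by continuity. ∎

### 3.2. The equality case

The rigidity rests on a planar statement. We write $[\cdot,\cdot]$ for the determinant on $\mathbb R^2$.

**Proposition 3.2.** *Let $N=2$, and suppose that (3.1) holds with $\kappa=1$ for almost every $\theta$. Then the unit circle of $F$ is an ellipse.*

*Proof.* By Lemma 3.1, the convex function $F^2$ is semiconcave, hence of class $C^{1,1}$. Parametrize the unit circle by an $L$-periodic $C^{1,1}$ curve $x(s)$ with $[x,x']=1$. Then
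$$
x(s+L/2)=-x(s),\qquad x''=-kx\quad\text{a.e.},
$$
where $k\ge0$ is bounded. Put $\varrho:=F(x')$.

**Step 1: the inequality $k\le\varrho^2$.** The covector $\theta(s):=[\,\cdot\,,x'(s)]$ supports the unit ball at $x(s)$, so $H(\theta(s))=1$. The curve $\theta$ is Lipschitz, with derivative $k\eta_0$, where $\eta_0:=[x,\cdot\,]$.

By the area formula, for almost every $s$ with $k(s)>0$ the point $\theta(s)$ is regular and satisfies (3.1). Fix such an $s$ which is also a Lebesgue point of $k$. Then $x_{\theta(s)}=x(s)$. Write $\theta(s+h)=\sigma\theta(s)+\eta$. We have
$$
\sigma=[x(s),x'(s+h)]=1-\tfrac12kh^2+o(h^2),\qquad\eta=kh\,\eta_0+o(h).
$$
Substituting into $H(\theta(s+h))^2=1$ and using (1.4), we find $G_{\theta(s)}(\eta_0)=1/k$.

The kernel of $\theta(s)$ is spanned by $x'$, and $\eta_0\cdot x'=1$. Hence $d_{\theta(s)}(\eta_0)=1/\varrho$. Now (3.1) gives $k\le\varrho^2$. This is trivial where $k=0$, so it holds almost everywhere.

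**Step 2: the tangent map is a shift.** Since $[x,x']>0$, there is a unique $T(s)\in(s,s+L/2)$ such that
$$
x'(s)=\varrho(s)\,x(T(s)).
$$
The map $T$ is Lipschitz, and $T(s+L)=T(s)+L$. With $y:=x'/\varrho=x\circ T$,
$$
T'=[y,y']=\frac{[x',x'']}{\varrho^2}=\frac k{\varrho^2}\le1\quad\text{a.e.}
$$
The mean of $T'$ over a period is $1$. Therefore $k=\varrho^2$ almost everywhere, and $T(s)=s+c$ for a constant $c\in(0,L/2)$.

**Step 3: identification of the curve.** The function
$$
A(s):=[x(s),x(s+c)]=\frac1{\varrho(s)}
$$
is of class $C^1$. Since $x'(s)$ is parallel to $x(s+c)$,
$$
A'(s)=\varrho(s+c)\,[x(s),x(s+2c)] .
$$
At a maximum point of $A$, the vectors $x(s)$ and $x(s+2c)$ are parallel. As $0<2c<L$, this forces $2c=L/2$. But then $x(s+2c)=-x(s)$ for every $s$, and $A'\equiv0$.

Thus $\varrho$ is constant and $x''=-\varrho^2x$. The curve is an ellipse. ∎

**Proof of Theorem 1.4.** Let $\theta$ be regular. If $G_\theta$ is positive definite, take any $e\in Y_\theta$ with $F(e)=1$, and complete $e_1:=e$ to a $G_\theta^*$-orthogonal basis. Then $g_1=1/G^*_\theta(e)$. If $G_\theta$ is degenerate, choose a diagonalizing basis with $g_1=0$ and $F(e_1)=1$.

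In either case, take $l_1=1$ and $l_i=\delta$ for $i\ge2$. Then $\operatorname{diam}_F(\Omega_\varepsilon)\le1+\varepsilon+C\delta$. Letting $\varepsilon\downarrow0$ in Theorem 1.3, and then $\delta\downarrow0$, we obtain $\mathcal G(X)\le3\pi^2g_1$. This proves $\mathcal G(X)\le3\pi^2/\kappa(X)$. The bound on $S(X)$ is Lemma 3.1.

Suppose now that $\kappa(X)\le1$. By Fubini's theorem, in almost every two-dimensional subspace of the dual space, almost every unit covector is regular. Proposition 3.2 applies to the restriction of $H$ to such a plane, so this restriction is Euclidean. By continuity, $H$ satisfies the parallelogram law everywhere. Hence $X$ is Euclidean, by the Jordan–von Neumann theorem [9].

A Euclidean space has $\kappa(X)=1$. This proves the remaining assertions. ∎

## 4. Ground-state Stability and Lower Bounds

We use two published results. In both, $\Omega$ is a bounded convex domain with $D:=\operatorname{diam}_F(\Omega)$. We need them only when $H$ is smooth away from the origin and $D^2(H^p)$ is positive definite there.

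**(A) Log-concavity** ([11]; see also [16] for $p=2$). The positive first Dirichlet eigenfunction $u_1\in C^1(\Omega)$ of the anisotropic $p$-Laplacian is log-concave.

**(B) Weighted Poincaré inequality** ([6]). If $\mu$ is a positive log-concave function on $\Omega$ and $f$ is Lipschitz, then
$$
\int_\Omega H(\nabla f)^p\mu\,dx\ge\Bigl(\frac{\pi_p}D\Bigr)^p\inf_{t\in\mathbb R}\int_\Omega|f-t|^p\mu\,dx .
$$

### 4.1. The dimension-free gap

**Proof of Theorem 1.5(i).** Write $c:=c_p(X)$.

**Step 1: smooth norms.** Assume that $H$ is as above. For $w\in C_c^\infty(\Omega)$, put $f:=w/u_1$. Testing the equation for $u_1$ with $u_1|f|^p$ gives
$$
\lambda_{1,p}\int_\Omega|w|^p=\int_\Omega\Bigl(H(f\nabla u_1)^p+\nabla(H^p)(f\nabla u_1)\cdot u_1\nabla f\Bigr).
$$
Apply (1.6) with $\xi=f\nabla u_1$ and $\zeta=u_1\nabla f$. Then use (A) and (B) with $\mu=u_1^p$. We obtain
$$
\int_\Omega H(\nabla w)^p-\lambda_{1,p}\int_\Omega|w|^p\ge c\int_\Omega u_1^pH(\nabla f)^p\ge c\Bigl(\frac{\pi_p}D\Bigr)^p\inf_{t\in\mathbb R}\|w-tu_1\|_{L^p}^p .
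$$
By density, the inequality between the first and last terms holds on $W_0^{1,p}(\Omega)$.

The functional $w\mapsto\int|w|^{p-2}wu_1$ is odd and continuous, so it vanishes somewhere on every set of genus at least two. At such a point $w$, the convex function $t\mapsto\|w-tu_1\|_{L^p}^p$ is minimal at $t=0$, with value $1$. Hence $\Gamma_p(\Omega)\ge c(\pi_p/D)^p$.

**Step 2: arbitrary norms.** Let $\rho_j$ be smooth probability densities on the space of matrices, with supports shrinking to the identity. Define
$$
H_j(\xi)^p:=\int H(T\xi)^p\rho_j(T)\,dT+\frac1j|\xi|^p .
$$
These norms satisfy the assumptions of Step 1, and $H_j/H\to1$ uniformly. Integrating (1.6) at the points $T\xi$ and $T\zeta$ shows that $H_j$ satisfies (1.6) with constant $c-o(1)$.

The eigenvalues and diameters for $H_j$ converge to those for $H$, directly from their definitions. The estimate therefore passes to the limit. ∎

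For $p=2$, both (1.2) and (1.6) are lower bounds for the distributional second derivative of $H^2$ along lines. Comparing them gives
$$
c_2(X)=S(X)^{-2}.\tag{4.1}
$$

### 4.2. Convex potentials

A convex potential can be represented by a thin convex domain in one more dimension.

**Lemma 4.1.** *Let $\widetilde X:=X\oplus_2\mathbb R$. If $V\in C(\overline\Omega)$ is convex, then $\Gamma(\Omega,V)\ge\mathcal G(\widetilde X)/D^2$.*

*Proof.* By uniform approximation and the addition of a constant, we may assume that $V$ is Lipschitz and nonnegative. For small $\varepsilon$, put
$$
h:=1-\frac{\varepsilon^2V}{2\pi^2},\qquad\widetilde\Omega_\varepsilon:=\{(x,t):x\in\Omega,\ 0<t<\varepsilon h(x)\}.
$$
This domain is convex, and its diameter in $\widetilde X$ tends to $D$.

The substitution $w(x,s):=\sqrt{\varepsilon h}\,u(x,\varepsilon hs)$ preserves the $L^2$ norm. It transforms the energy of $u$ into
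$$
\int_{\Omega\times(0,1)}\Bigl[H\Bigl(\nabla_xw-\frac{\nabla h}h\bigl(s\,\partial_sw+\tfrac12w\bigr)\Bigr)^2+\frac{(\partial_sw)^2}{\varepsilon^2h^2}\Bigr]dx\,ds .\tag{4.2}
$$
Here $\nabla h=O(\varepsilon^2)$ and $\pi^2/(\varepsilon h)^2=\pi^2/\varepsilon^2+V+O(\varepsilon^2)$.

Use $w=\sqrt2\sin(\pi s)f(x)$, with $f$ ranging over a compact symmetric set of genus at least two. This gives
$$
\limsup_{\varepsilon\downarrow0}\Bigl(\lambda_2(\widetilde\Omega_\varepsilon)-\frac{\pi^2}{\varepsilon^2}\Bigr)\le\lambda_2(\Omega,V).
$$

Now let $w$ correspond to a normalized first eigenfunction. Its energy is at most $\pi^2/\varepsilon^2+C$, and $\int(\partial_sw)^2\,ds\ge\pi^2\int w^2\,ds$. Hence $\|\partial_sw\|_{L^2}$ and the first term of (4.2) are bounded. It follows that
$$
\lambda_1(\widetilde\Omega_\varepsilon)-\frac{\pi^2}{\varepsilon^2}\ge\int\bigl(H(\nabla_xw)^2+Vw^2\bigr)\,dx\,ds-O(\varepsilon^2)\ge\lambda_1(\Omega,V)-O(\varepsilon^2).
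$$
Thus $\limsup_{\varepsilon\downarrow0}\Gamma(\widetilde\Omega_\varepsilon)\le\Gamma(\Omega,V)$, which proves the lemma. ∎

## 5. The Optimal Diameter-normalized Gap

We now combine the preceding estimates.

**Proof of Theorem 1.1.** By Theorem 1.4, $\mathcal G(X)\le3\pi^2/\kappa(X)\le3\pi^2$. The second inequality is strict unless $X$ is Euclidean. In the Euclidean case, $\mathcal G(X)\ge3\pi^2$ is the theorem (1.1) of Andrews and Clutterbuck. ∎

**Proof of Theorem 1.2.** The lower bound follows from Theorem 1.5(i) and (4.1). By Theorem 1.4, $S(X)^2\le1+4\kappa(X)\le5\kappa(X)$. Therefore
$$
\mathcal G(X)\le\frac{3\pi^2}{\kappa(X)}\le\frac{15\pi^2}{S(X)^2}.
$$
Finally, $S(X\oplus_2\mathbb R)=S(X)$, so (1.3) follows from Lemma 4.1. ∎

**Proof of Corollary 1.6.** Here $H$ is the $\ell_{r'}$ norm, with $r'=r/(r-1)$.

If $r\in\{1,\infty\}$ or $p<2$, then $\mathcal G_p(\ell_r^N)=0$ by Theorem 1.5(ii). If $p<r'<\infty$, the same conclusion follows by taking $\theta$ to be a coordinate covector, since $H(\theta+\eta)=1+O(|\eta|^{r'})$.

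In the remaining cases, $\ell_{r'}$ has a modulus of convexity of power type $\max\{2,r'\}\le p$; see [2]. By [18], a modulus of convexity of power type $p$ is equivalent to (1.6) with some $c>0$. Theorem 1.5(i) then gives $\mathcal G_p(\ell_r^N)>0$.

Now let $p=2$ and $2\le r<\infty$. The sharp inequality of [2] gives $S(\ell_r^N)^2\le r-1$, which yields the lower bound. For the upper bound, take a unit vector $x=(a,a,b,\dots,b)$ with $a,b>0$, and put $e:=2^{-1/r}(1,-1,0,\dots,0)$. Then $\theta:=\nabla F(x)$ is regular, $e\in Y_\theta$, and
$$
G_\theta^*(e)=(r-1)\sum_i|x_i|^{r-2}e_i^2=(r-1)\,2^{1-2/r}a^{r-2}.
$$
Letting $b\downarrow0$, so that $a\to2^{-1/r}$, we obtain $\kappa(\ell_r^N)\ge r-1$. Theorem 1.4 completes the proof. ∎
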